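\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage{hyperref}

\newcommand{\af}{\mathfrak a}
\newcommand{\bfr}{\mathfrak b}
\newcommand{\mf}{\mathfrak m}
\newcommand{\nf}{\mathfrak n}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\ft}{ft}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\ppt}{ppt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

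\begin{document}

\title[Sharp Stability of Extremal F-Thresholds]{Sharp Stability of Extremal F-Thresholds in Regular Local Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baily classified the ideals of order $d$ in a regular local ring whose $F$-pure threshold takes the minimal value $1/d$. For an arbitrary ideal $\af$ of order $d$, we bound $\fpt(\af)-1/d$ from both sides in terms of the order of contact between $\af$ and these extremal ideals. The constants are optimal for every $d\geq2$, every characteristic $p>0$ and every dimension at least two. We also extend the classification to all $F$-thresholds and prove an analog in mixed characteristic.
\end{abstract}
\maketitle

\section{Introduction}

Consider a regular local ring $(R,\mf)$ of dimension $n$ and characteristic $p>0$, and a nonzero proper ideal $\af$ of order $d=\ord_\mf(\af)$. The $F$-pure threshold
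\[
\fpt(\af)=\sup\left\{\frac{b}{p^e}:\af^b\not\subseteq\mf^{[p^e]}\right\}
\]
lies between $\frac1d$ and $\frac nd$ \cite{TW}. Factor $d=qs$, with $q$ a power of $p$ and $p\nmid s$. Baily \cite{Bai} proved that $\fpt(\af)=\frac1d$ exactly when $\af\widehat R=g^s\widehat R$ for some $g\in\mf^{[q]}\widehat R$, and that $g$ can be taken in $R$ when $R$ is excellent. He also noted that there is no gap above $\frac1d$, even for reduced hypersurfaces.

This leaves open whether an ideal whose threshold is close to $\frac1d$ must be close to an extremal ideal, and at what rate. We answer both questions. To measure closeness, we use the \emph{contact number}
\[
N(\af)=\sup\left\{\frac uw:\ u,w\in\Z^+,\ \af^w\subseteq\overline{g^{sw}R+\mf^u}\text{ for some }g\in\mf^{[q]}\right\}\in[d,\infty],
\]
where the bar denotes integral closure. For a plane curve with $p\nmid d$, the ratio $N/d$ is Hironaka's first characteristic exponent \cite{Hir}. The rate depends on the arithmetic of $p$ modulo $s$, through the constant
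\begin{equation}\label{eqn:c}
c(d,p)=\begin{cases}
\dfrac qd&\text{if $s\mid\kappa+p^j$ for some integers $1\leq\kappa\leq q$ and $j\geq0$,}\\[2ex]
\dfrac q{d-1}&\text{otherwise.}
\end{cases}
\end{equation}

\begin{mainthm}[Theorem \ref{thm:main}]
Let $R$ be an $n$-dimensional regular local ring of characteristic $p>0$. Every nonzero proper ideal $\af$ of order $d$ satisfies
\[
\min\left\{\frac1{d-1},\ \frac1d+\frac{c(d,p)}{N(\af)}\right\}\ \leq\ \fpt(\af)\ \leq\ \frac1d+\frac{n-1}{N(\af)}.
\]
For all $p$ and all $d,n\geq2$, the constants $c(d,p)$ and $n-1$ are optimal.
\end{mainthm}

Baily's classification is the case $N(\af)=\infty$; see Remark \ref{rem:baily}. The factor $c(d,p)$ reflects behavior special to characteristic $p$. For instance, if $d\geq2$ and $Q\equiv-1\pmod d$ is a power of $p$ larger than $d$, then $y^d+x^Q$ has contact number $Q$ and $F$-pure threshold $\frac1d+\frac1{dQ}$. Over the complex numbers its log canonical threshold is $\frac1d+\frac1Q$.

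Our second result, Theorem \ref{thm:general}, extends the classification itself in two directions. First, it treats the $F$-threshold at an arbitrary ideal $\bfr$. If $R$ is complete and $\ord_\mf(\bfr)/\ord_\mf(\af)=k/(qs)$ in lowest terms, then
\[
\ft^\bfr(\af)=\frac{\ord_\mf(\bfr)}{\ord_\mf(\af)}\iff\af=g^sR\text{ for some $g$ with }g^k\in\bfr^{[q]}.
\]
Second, it allows $R$ to have mixed characteristic, with any ramification. There an ideal with plus-pure threshold $\frac1d$ is again generated by an $s$th power. If $p\nmid d$, the only such ideals are the ideals $y^dR$ with $y\in\mf\setminus\mf^2$. If $p\mid d$, we reduce the problem to elements of order $q$, but we obtain an explicit answer only under an additional hypothesis.

Several other refinements of the bound $\fpt(\af)\geq\frac1d$ are known. Kadyrsizova et al.\ \cite{KKP} proved that $\fpt(f)\geq\frac1{d-1}$ for reduced homogeneous polynomials and determined when equality holds. Svoray \cite{Svo} gives bounds for isolated hypersurface singularities in terms of Milnor and Tjurina numbers. Baily \cite{Bai2} proved the inequality of Demailly and Pham \cite{DP} in characteristic $p$ and classified the homogeneous ideals attaining it. In characteristic zero, the local equality case is settled in \cite{Bai3,Pha}. That inequality improves on $\frac1d$ only for ideals of height at least two, whereas the main theorem also applies to all hypersurfaces. In mixed characteristic, the closest work is \cite{CPQ,BJP}. The latter shows that analogs of certain extremal singularities fail to be extremal in unramified rings.

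\begin{notation}
The letters $q,Q,L$ denote powers of the prime $p$, possibly equal to $1$. We set $1/0=\infty$ and $1/\infty=0$. Unless stated otherwise, a \emph{valuation of $R$} is a real valuation of the fraction field that is nonnegative on $R$ and positive on $\mf$. We abbreviate $c(d,p)$ to $c$. The second case of \eqref{eqn:c} occurs only when $s\geq3$, and in both cases $c\leq1$.
\end{notation}

\section{Preliminaries}

\subsection{Background on F-Thresholds and Contact}
Let $(R,\mf)$ be a regular local ring of characteristic $p$. For nonzero proper ideals with $\af\subseteq\sqrt\bfr$, the $F$-threshold is $\ft^\bfr(\af)=\sup\{b/Q:\af^b\not\subseteq\bfr^{[Q]}\}$. Thus $\fpt=\ft^\mf$. We use the following standard facts.

\begin{prop}[\cite{MTW,TW}]\label{prop:basic}
With the above notation, the following hold.
\begin{enumerate}
\item If $\af\subseteq\overline{\af'}$, then $\fpt(\af)\leq\fpt(\af')$.
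\item We have $\fpt(\af^w)=\fpt(\af)/w$ and $\fpt(\af+\af')\leq\fpt(\af)+\fpt(\af')$.
\item For an element $f$, we have $\ft^\bfr(f)\leq b/Q$ if and only if $f^b\in\bfr^{[Q]}$.
\item We have $\fpt(\af)=\fpt(\af\widehat R)$.
\end{enumerate}
\end{prop}

\begin{defn}\label{defn:contact}
Let $M=u/w$ with $u,w\in\Z^+$. An ideal $\af$ \emph{has contact $M$} with an element $G$ if $\af^w\subseteq\overline{G^wR+\mf^u}$. By the valuative criterion \cite[Theorem 6.8.3]{HS}, this means that
\[
v(\af)\geq\min\{v(G),Mv(\mf)\}\qquad\text{for every valuation $v$ of $R$.}
\]
\end{defn}

So $N(\af)$ is the supremum of the $M$ such that $\af$ has contact $M$ with $g^s$ for some $g\in\mf^{[q]}$. We have $N(\af)=N(\af\widehat R)$. Indeed, the ideal $g^{sw}R+\mf^u$ depends only on $g$ modulo $\mf^u$, and integral closure contracts along faithfully flat maps \cite[Proposition 1.6.2]{HS}.

\subsection{Differences of Powers, after Mason and Stothers}
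Let $A=B+C$ be pairwise coprime nonzero polynomials in one variable over an algebraically closed field of characteristic $p$, not all $p$th powers. The Mason--Stothers theorem \cite{Mas} says that $\deg A$ is less than the number of distinct roots of $ABC$. Monsky \cite{Mon} used this theorem to bound syzygy gaps. Here it accounts for the two cases in \eqref{eqn:c}.

\begin{lemma}\label{lemma:mason}
Let $k$ be an algebraically closed field of characteristic $p$. Let $r\geq1$ and $s\geq3$ with $\gcd(pr,s)=1$. Suppose that $\varphi,\chi,\psi\in k[T]$ satisfy
\[
\varphi^r=\chi^s+\psi,\qquad1\leq\deg\varphi\leq qs,\qquad\psi\neq0,\qquad\deg\psi<r.
\]
Then $r\kappa\equiv L\pmod s$ for some $1\leq\kappa\leq q$ and some power $L$ of $p$.
\end{lemma}
\begin{proof}
Put $e=\deg\varphi$. Comparing degrees gives $re=s\deg\chi$, so $s\mid e$ and $e\geq3$. Let $G=\gcd(\varphi^r,\psi)$. After dividing by $G$ and extracting as many $p$th roots as possible, we can write
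\[
\varphi^r=GA^L,\qquad\chi^s=GB^L,\qquad\psi=GC^L,
\]
where $A=B+C$ are pairwise coprime and not all $p$th powers.

Since $\deg G<r$, every root of $\varphi$ is a root of $A$. Hence $B$ is coprime to $G$, and the multiplicities of all roots of $B$ and of $G$ are divisible by $s$. Put $\alpha=\deg A$ and $\beta=\deg C$. As $r>\deg G+L\beta$, we have $L\alpha=re-\deg G>eL\beta$. So $\alpha>e\beta$, and $\alpha=\deg B$ is a positive multiple of $s$. If $A$ has $m$ distinct roots, the Mason--Stothers theorem gives
\begin{equation}\label{eqn:mason}
\tfrac23\alpha\leq\left(1-\tfrac1s\right)\alpha\leq m+\beta-1.
\end{equation}

Suppose that $A$ has no simple root. Then $m\leq\alpha/2$, and \eqref{eqn:mason} forces $\beta\geq2$. Since $m\leq e$, it also gives $2e\beta<3(e+\beta-1)$, that is, $(2e-3)(2\beta-3)<3$. This is impossible for $e\geq3$ and $\beta\geq2$.

So $A$ has a simple root. Let $\kappa$ be its multiplicity in $\varphi$. Its multiplicity in $G$ is $r\kappa-L$, which is divisible by $s$ and less than $r$. Finally, $Ls\leq L\alpha\leq rqs$, so $r\kappa<r+L\leq r(q+1)$ and $\kappa\leq q$.
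\end{proof}

\subsection{Approximate Roots over a Valued Field}\label{sec:valued}
In this subsection $K$ is an algebraically closed field of characteristic $p$ with a nontrivial nonarchimedean absolute value, and $\Oc$ is its valuation ring. For the closed disc $D$ with center $z$ and radius $u>0$, set
\[
\Big\lVert\sum_iP_i(Y-z)^i\Big\rVert_D=\max_i|P_i|u^i.
\]
This is a multiplicative norm on $K[Y]$. It does not depend on the choice of center, and $|P|\leq\norm P_D$ on $D$. We need two elementary facts.
\begin{itemize}
\item[(D1)] If $u\in|K^\times|$, then any finite set of polynomials attain their norms at a common point of $D$. This holds because the residue field is infinite.
\item[(D2)] Let $f\in\Oc[Y]$ be monic, $z\in\Oc$, and $\rho'\in|K^\times|$ with $|f(z)|<\rho'\leq1$. Then $\norm f_D=\rho'$ for some disc $D\subseteq\Oc$ about $z$ with radius in $|K^\times|$. This follows from continuity in $u$ and divisibility of $|K^\times|$.
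\end{itemize}
The next lemma is a form of the nonarchimedean Mittag-Leffler estimate.

\begin{lemma}\label{lemma:division}
Let $P,W\in K[Y]$ with $W$ monic, and let $g$ be the quotient in the division of $P$ by $W$. Suppose that finitely many discs $D_j$ cover the roots of $W$ and that $\norm P_{D_j}\leq C\norm W_{D_j}$ for all $j$, where $C>0$. Then $|P(z)/W(z)-g(z)|\leq C$ for all $z\in K$ outside these discs.
\end{lemma}
\begin{proof}
We induct on $\deg W$, the case $W=1$ being trivial. Discard the discs containing no root of $W$. Let $\theta$ be a root of $W$ in a disc for which $\norm W_{D_j}$ is smallest. Then $|P(\theta)|\leq C\norm W_{D_j}$ for every $j$.

Let $\theta'$ be a root of $W$ nearest to $z$, say $\theta'\in D_j$. The radius $u$ of $D_j$ is less than $|z-\theta'|$. So each root $\theta''$ of $W$ satisfies
\[
\norm{Y-\theta''}_{D_j}=\max\{u,|\theta'-\theta''|\}\leq|z-\theta''|.
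\]
Hence $\norm W_{D_j}\leq|W(z)|$, and $|P(\theta)/W(z)|\leq C$.

Write $P=(Y-\theta)P_1+P(\theta)$ and $W=(Y-\theta)W_1$. The quotient of $P_1$ by $W_1$ is again $g$, and $\norm{P_1}_{D_j}\leq C\norm{W_1}_{D_j}$ for all $j$ by multiplicativity. Since $P/W=P_1/W_1+P(\theta)/W$, we conclude by induction.
\end{proof}

\begin{prop}\label{prop:root}
Let $d=qs$ with $p\nmid s$, and let $r\geq1$ satisfy $r\equiv-p^j\pmod s$ for some $j\geq0$. Let $0<\gamma<1$. Let $f,h\in\Oc[Y]$, where $f$ is monic of degree $d$ and all coefficients of $f^r-h^s$ have absolute value at most $\gamma$. Choose integers $m,l\geq0$ with $rm-sl=1$, and let $g$ be the quotient of $h^m$ by $f^l$. Then for every $z\in\Oc$ with $|f(z)|>\gamma^{cs/r}$, we have
\begin{enumerate}
\item $|h(z)|^s=|f(z)|^r$;
\item $|g(z)|^s=|f(z)|$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $E=f^r-h^s$. For (1), it suffices to show that $|E(z)|<|f(z)|^r$. In the first case of \eqref{eqn:c} we have $cs=1$, and this is immediate. Assume that we are in the second case, so $cs=\frac d{d-1}$, and suppose that $|E(z)|\geq|f(z)|^r$.

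Write $\norm{\cdot}_u$ for the norm on the disc of radius $u$ about $z$. The inequality $\norm E_u\geq\norm f_u^r$ holds for small $u$ and fails for $u=1$. Fix the largest $u\in(0,1)$ for which it holds. At this radius it is an equality. Let $i_E$ and $i_f$ be the largest indices attaining the maxima that define $\norm E_u$ and $\norm f_u$. Maximality of $u$ gives $i_E<ri_f$. So $i_f\geq1$, and the equality $\norm E_u=\norm f_u^r$ shows that $u\in|K^\times|$.

Choose $\lambda,\mu\in K$ with $|\lambda|=u$ and $|\mu|^s=\norm f_u$. The polynomials
\[
\mu^{-s}f(z+\lambda T),\qquad\mu^{-r}h(z+\lambda T),\qquad\mu^{-rs}E(z+\lambda T)
\]
lie in $\Oc[T]$. Their reductions $\varphi,\chi,\psi$ satisfy $\varphi^r=\chi^s+\psi$, where $\deg\varphi=i_f$ and $\psi$ is nonzero of degree $i_E$. If $i_E<r$, then Lemma \ref{lemma:mason} gives $1\leq\kappa\leq q$ with $-p^j\kappa\equiv L\pmod s$. Then $-\kappa$ is a power of $p$ modulo $s$, which is excluded in the second case of \eqref{eqn:c}. Therefore $i_E\geq r$. As $f$ is monic, $\norm f_u\geq u^d$, and so
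\[
\norm f_u^r=\norm E_u\leq\gamma u^{i_E}\leq\gamma u^r\leq\gamma\norm f_u^{r/d}.
\]
Thus $|f(z)|\leq\norm f_u\leq\gamma^{cs/r}$, a contradiction. This proves (1).

For (2), choose $\rho'\in|K^\times|$ with $\gamma^{cs/r}<\rho'<|f(z)|$. By (D2), each root of $f$ lies in a disc $D\subseteq\Oc$ with $\norm f_D=\rho'$ and radius in $|K^\times|$. The point $z$ lies in none of these discs. By (D1) and (1), we have $\norm h_D^s=\norm f_D^r$, and hence $\norm{h^m}_D=(\rho')^{1/s}\norm{f^l}_D$. Lemma \ref{lemma:division} and (1) now give
\[
\left|\frac{h(z)^m}{f(z)^l}-g(z)\right|\leq(\rho')^{1/s}<|f(z)|^{1/s}=\left|\frac{h(z)^m}{f(z)^l}\right|,
\]
which implies (2).
\end{proof}

\section{Proof of the Main Theorem}
We restate the theorem and then describe the argument.

\begin{theorem}\label{thm:main}
Let $(R,\mf)$ be a regular local ring of dimension $n$ and characteristic $p>0$. Let $\af$ be a nonzero proper ideal of order $d=qs$, where $p\nmid s$. Then
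\begin{equation}\label{eqn:upper}
\fpt(\af)\leq\frac1d+\frac{n-1}{N(\af)}.
\end{equation}
If $\fpt(\af)<\frac1{d-1}$, then also
\begin{equation}\label{eqn:lower}
\fpt(\af)\geq\frac1d+\frac{c(d,p)}{N(\af)}.
\end{equation}
For each such $R$ with $n\geq2$ and each $d\geq2$, the constant $n-1$ cannot be decreased and the constant $c(d,p)$ cannot be increased.
\end{theorem}

As in \cite{Bai}, we use Weierstrass preparation. The proof in \cite{Bai} works on a surface section and adapts the critical points of Hern\'andez and Teixeira \cite{HT}. We instead stay in dimension $n$ and raise a relation $f^b\in\mf^{[Q]}$ to the $s$th power. A Frobenius power of $f$ then cancels, leaving a congruence $f^r\equiv h^s$. Proposition \ref{prop:root} turns this congruence into an approximate $s$th root of $f$. There are four steps.
\begin{enumerate}
\item The upper bound \eqref{eqn:upper} holds.
\item A Weierstrass polynomial of small threshold satisfies a congruence $f^r\equiv h^s$.
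\item The lower bound \eqref{eqn:lower} holds.
\item The constants are optimal.
\end{enumerate}
If $n=1$, then $\fpt(\af)=\frac1d$ and $N(\af)=\infty$. We therefore assume that $n\geq2$.

\subsection{Step (1)}
\begin{lemma}\label{lemma:contact}
Suppose that $\af$ has contact $M>d$ with $g^s$, where $g\in\mf^{[q]}$.
\begin{enumerate}
\item We have $\ord_\mf(g)=q$ and $\fpt(\af)\leq\frac1d+\frac{n-1}M$.
\item If $f\in\af$ has order $d$ and $v$ is a valuation of $R$ with $v(\af)<Mv(\mf)$, then $v(\af)=v(f)=sv(g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We start with an observation. Let $F\in\mf$ have order $D\leq u$. Let $x_1,\dots,x_{n-1},y$ be regular parameters such that $y^D$ occurs in the initial form of $F$. Every valuation $v$ of $R$ satisfies
\[
Dv(\mf)=\min\{v(F),Dv(x_1),\dots,Dv(x_{n-1})\}.
\]
So $(F,x_1^u,\dots,x_{n-1}^u)$ is a reduction of $FR+\mf^u$, and the latter ideal has multiplicity $Du^{n-1}$. This formula holds for every $F$ of order $D$, since such parameters exist after the residue field is made infinite.

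Write $M=u/w$. Taking $v=\ord_\mf$ in Definition \ref{defn:contact} shows that $\ord_\mf(g)=q$. The initial form of $g$ is a linear combination of $q$th powers of the variables, so the observation applies to $F=g^{sw}$ over $R$ itself. Since $\fpt(g)\leq\frac1q$, Proposition \ref{prop:basic} gives
\[
\frac{\fpt(\af)}w\leq\fpt(g^{sw},x_1^u,\dots,x_{n-1}^u)\leq\frac1{dw}+\frac{n-1}u.
\]
This proves (1). For (2), consider the inclusions
\[
f^wR+\mf^u\subseteq\af^w+\mf^u\subseteq\overline{g^{sw}R+\mf^u}.
\]
The outer ideals both have multiplicity $dwu^{n-1}$. By Rees's theorem \cite[Theorem 11.3.1]{HS}, all three ideals have the same integral closure. So $v$ takes the same value on them, which gives (2).
\end{proof}

If $N(\af)>d$, then \eqref{eqn:upper} follows from Lemma \ref{lemma:contact} (1) by letting $M$ tend to $N(\af)$. If $N(\af)=d$, it is the bound $\fpt(\af)\leq\frac nd$.

\subsection{Step (2)}
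In Steps (2) and (3) we may assume that $R$ is complete, with coefficient field $k$. Given coordinates $x_1,\dots,x_{n-1},y$, put $S=k\llbracket x_1,\dots,x_{n-1}\rrbracket$ and let $\nf$ be its maximal ideal. A \emph{Weierstrass polynomial} of degree $d$ is a monic $f\in S[y]$ with $f\equiv y^d\pmod\nf$. Congruences in $S[y]$ are taken coefficientwise.

\begin{lemma}\label{lemma:coordinates}
Let $f\in R$ have order $d$, with $\fpt(f)<\frac1{d-1}$. In suitable coordinates, $f$ is a unit multiple of a Weierstrass polynomial of degree $d$.
\end{lemma}
\begin{proof}
By the preparation theorem, it suffices to find a point of $k^n$ at which the initial form $f_d\in k[X_1,\dots,X_n]$ does not vanish. This is clear if $k$ is infinite or $d=1$, so suppose that $k$ is finite and $d\geq2$.

Choose $b,Q$ with $f^b\in\mf^{[Q]}$ and $b(d-1)<Q$. Then $f_d^b=\sum X_i^QH_i$, where the $H_i$ are forms of degree $bd-Q<b<Q$. Apply the Hasse derivative corresponding to a monomial of some $H_i$. Its order is less than $Q$, so the result is a nonzero linear combination of the $X_i^Q$. As $k$ is perfect, this equals $\ell^Q$ for a linear form $\ell$. The order is also less than $b$, so the result is divisible by $f_d$. Hence $f_d$ is a scalar multiple of $\ell^d$, and the required point exists.
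\end{proof}

\begin{lemma}\label{lemma:congruence}
Let $f$ be a Weierstrass polynomial of degree $d=qs$ with $\fpt(f)<\frac1{d-1}$. Then $f\equiv y^d\pmod{\nf^{[q]}}$. Suppose further that $Q\geq q$ and $f^b\in\mf^{[Q]}$. Put $r=sb-Q/q$, and let $h$ be the quotient of $f^b$ by $y^Q$. Then
\[
f^r\equiv h^s\pmod{\nf^{[Q]}}\qquad\text{and}\qquad h\equiv y^{qr}\pmod{\nf^{[q]}}.
\]
\end{lemma}
\begin{proof}
For any $b,Q$ as in the statement, we have $f^b\equiv y^Qh\pmod{\nf^{[Q]}}$ and $qr=db-Q\geq0$. Taking $s$th powers gives
\begin{equation}\label{eqn:power}
f^{Q/q}f^r\equiv y^{sQ}h^s\pmod{\nf^{[Q]}}.
\end{equation}
Let $J=y^dR+\nf^{[q]}R$. By \eqref{eqn:power} and flatness of Frobenius,
\[
f^r\in(J^{[Q/q]}:f^{Q/q})=(J:f)^{[Q/q]}.
\]
If $f\notin J$, then $f^r\in\mf^{[Q/q]}$, so $\fpt(f)\leq\frac{qr}Q=d\cdot\frac bQ-1$. Taking the infimum over $b$ and $Q$ gives $\fpt(f)\leq d\fpt(f)-1$, contrary to our hypothesis. So $f\in J$, that is, $f\equiv y^d\pmod{\nf^{[q]}}$.

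It follows that $f^{Q/q}\equiv y^{sQ}\pmod{\nf^{[Q]}}$. Cancelling $y^{sQ}$ in \eqref{eqn:power} gives the first congruence. The second follows from $y^Qh\equiv f^b\equiv y^{db}\pmod{\nf^{[q]}}$.
\end{proof}

\subsection{Step (3)}
\begin{proof}[Proof of \eqref{eqn:lower}]
By Lemma \ref{lemma:coordinates}, we may choose coordinates so that $\af$ contains a Weierstrass polynomial $f$ of degree $d$. Let $\mathcal W$ be the set of all Weierstrass polynomials of degree $d$ in $\af$. The remainder of any element of $\af$ on division by $f$ lies in $\af\subseteq\mf^d$, so its coefficients lie in $\nf$. Adding $f$ to this remainder gives an element of $\mathcal W$. Hence $\mathcal W$ generates $\af$. Lemma \ref{lemma:congruence} applies to every member of $\mathcal W$.

Fix a real number $t$ with $\fpt(\af)<t<\frac1{d-1}$. For $Q\geq q$, set
\[
b=\lceil tQ\rceil,\qquad r=sb-\frac Qq,\qquad M=\frac{csQ}{r+s}.
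\]
Then $\af^b\subseteq\mf^{[Q]}$, and $r$ is a positive integer with $r\equiv-Q/q\pmod s$. Choose $m,l\geq0$ with $rm-sl=1$. Let $h$ be the quotient of $f^b$ by $y^Q$, and let $g\in S[y]$ be the quotient of $h^m$ by $f^l$. By Lemma \ref{lemma:congruence}, we have $g\equiv y^{qrm-dl}=y^q\pmod{\nf^{[q]}}$, so $g\in\mf^{[q]}$. We will show that $\af$ has contact $M$ with $g^s$.

Let $v$ be a valuation of $R$. Extend the absolute value $\exp(-v)$ to an algebraic closure $K$ of the fraction field of $R$. In the notation of \S\ref{sec:valued}, we view elements of $S[y]$ as polynomials in $\Oc[Y]$. Evaluation at the point $y\in\Oc$ recovers the original elements. Put
\[
\gamma=\exp(-Qv(\nf)),\qquad\rho=\exp(-Mv(\nf))=\gamma^{cs/(r+s)}.
\]
Then $\rho\geq\gamma^{cs/r}$. Since $c\leq1$, we also have $\gamma\leq\rho^{1+r/s}$.

\medskip
\noindent\emph{Claim. If $f_0,f_1\in\mathcal W$, $z\in\Oc$ and $|f_1(z)|>\rho$, then $|f_0(z)|=|f_1(z)|$.}
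\medskip

First suppose that $|f_0(z)|>\rho$ as well. By symmetry, we may assume that $\lambda=|f_1(z)/f_0(z)|\geq1$. For $0\leq j\leq b$, let $h_j$ be the quotient of $f_0^{b-j}f_1^j$ by $y^Q$. Since $\af^b\subseteq\mf^{[Q]}$, we have $f_0^{b-j}f_1^j\equiv y^Qh_j\pmod{\nf^{[Q]}}$. Therefore
\begin{equation}\label{eqn:chain}
f_0h_{j+1}\equiv f_1h_j\pmod{\nf^{[Q]}}\qquad(0\leq j<b).
\end{equation}
Lemma \ref{lemma:congruence} and Proposition \ref{prop:root} (1) give
\begin{equation}\label{eqn:ends}
|h_0(z)|=|f_0(z)|^{r/s},\qquad|h_b(z)|=|f_1(z)|^{r/s}.
\end{equation}
If $|h_j(z)|\geq|h_0(z)|$, then $|f_1(z)h_j(z)|>\rho^{1+r/s}\geq\gamma$, and \eqref{eqn:chain} yields $|h_{j+1}(z)|=\lambda|h_j(z)|$. By induction, $|h_b(z)|=\lambda^b|h_0(z)|$. Comparing with \eqref{eqn:ends} gives $\lambda^b=\lambda^{r/s}$. As $b>r/s$, we get $\lambda=1$.

Now suppose that $|f_0(z)|\leq\rho$. By (D2), there is a disc $D\subseteq\Oc$ about $z$, with radius in $|K^\times|$, such that $\rho<\norm{f_0}_D<|f_1(z)|\leq\norm{f_1}_D$. By (D1), some $z'\in D$ satisfies $\rho<|f_0(z')|<|f_1(z')|$. This contradicts the previous paragraph, and the claim follows.

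Suppose that $v(\af)<Mv(\mf)$, and choose $f_1\in\mathcal W$ with $v(f_1)=v(\af)$. Since $v(\mf)\leq v(\nf)$, we have $|f_1(y)|>\rho$. The claim gives $v(f)=v(f_1)$, and Proposition \ref{prop:root} (2) then gives $sv(g)=v(f)=v(\af)$. So in all cases $v(\af)\geq\min\{sv(g),Mv(\mf)\}$. As $g$ does not depend on $v$, we conclude that $N(\af)\geq M$.

As $Q\to\infty$, we have $r/Q\to s(t-\frac1d)$, so $M\to c/(t-\frac1d)$. Thus $t\geq\frac1d+\frac c{N(\af)}$. Letting $t$ decrease to $\fpt(\af)$ proves \eqref{eqn:lower}.
\end{proof}

\subsection{Step (4)}
Let $d\geq2$, let $x_1,\dots,x_{n-1},y$ be regular parameters for $R$, and write $x=x_1$. For an integer $M\geq d$, the ideal $(y^d,x_1^M,\dots,x_{n-1}^M)$ has threshold $\frac1d+\frac{n-1}M$ and has contact $M$ with $y^d$. So it attains equality in \eqref{eqn:upper}.

For the lower bound, we give ideals of order $d$ whose thresholds tend to $\frac1d$ and for which $(\fpt-\frac1d)N\leq c+o(1)$, with $N$ finite. Let $v_{i,j}$ be the monomial valuation with value $i$ on $x_1,\dots,x_{n-1}$ and value $j$ on $y$. We bound $N$ by Lemma \ref{lemma:contact} (2). In particular, that lemma shows that $N(f)\leq v(f)/v(\mf)$ whenever $v$ is integer-valued and $s\nmid v(f)$.

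We bound thresholds as follows. Suppose that $f=\prod F_i^{e_i}$ and $\prod F_i^{a_i}\in\mf^{[Q]}$, with $a_i\leq tQe_i$ for all $i$. Then $f^{\lceil tQL\rceil}\in\mf^{[QL]}$ for all $L$, so $\fpt(f)\leq t$.

\begin{example}
Suppose that $s=1$, so $c=1$. For an integer $M>d$, the ideal $\af=(y^d,x^M)$ has threshold $\frac1d+\frac1M$. Since $v_{1,M}(\af)=M\neq v_{1,M}(y^d)$, we have $N(\af)\leq M$. So equality holds in \eqref{eqn:lower}.
\end{example}

\begin{example}
Suppose that $s\geq2$ and that $\kappa$ is as in the first case of \eqref{eqn:c}, so $c=\frac1s$. There are arbitrarily large $Q>d$ with $s\mid\kappa Q/q+1$. The element
\[
f=(y+x^q)^{s(q-\kappa)}(y^s+x^Q)^\kappa
\]
has order $d$. Modulo $x^Q$ we have
\[
(y+x^q)^{(q-\kappa)Q/q}(y^s+x^Q)^{(\kappa Q/q+1)/s}\equiv y^{Q+1},
\]
so $\fpt(f)\leq\frac1d+\frac1{s\kappa Q}$. The number $v_{1,Q}(f)=\kappa Q+d(q-\kappa)$ is not divisible by $s$, so it bounds $N(f)$ from above. Hence $(\fpt(f)-\frac1d)N(f)\leq\frac1s+O(\frac1Q)$.
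\end{example}

\begin{example}
Suppose that we are in the second case of \eqref{eqn:c}, so $c=\frac q{d-1}$. There are arbitrarily large $Q$ with $Q/q\equiv1\pmod s$. Put $j=(Q-q)/d$ and $f=y^{d-1}(y+x^Q)$. Since $y^{Q-j}(y+x^Q)^j\in\mf^{[Q]}$, we have
\[
\fpt(f)\leq\frac{Q-j}{(d-1)Q}=\frac1d+\frac c{dQ}.
\]
For $i\geq1$, the number $v_{i,iQ+1}(f)=diQ+d-1$ is not divisible by $s$. Letting $i\to\infty$ gives $N(f)\leq dQ$. So equality holds in \eqref{eqn:lower} for large $Q$.
\end{example}

These examples cover all $d\geq2$ and all $p$, which completes the proof of Theorem \ref{thm:main}.

\begin{remark}
The term $\frac1{d-1}$ in the main theorem cannot be increased when $q>1$ and $d>2$. The monomial $f=xy^{d-1}$ has threshold $\frac1{d-1}$. For $i>q$, the value $v_{i,i+1}(g^s)$ is divisible by $d$ for every $g\in\mf^{[q]}$ of order $q$, while $v_{i,i+1}(f)=di+d-1$ is not. So $N(f)=d$ by Lemma \ref{lemma:contact}, and $\frac1d+\frac cd>\frac1{d-1}$.
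\end{remark}

\section{Other F-Thresholds and Mixed Characteristic}
In this section $(R,\mf)$ is a complete regular local ring of dimension $n$ whose residue field has characteristic $p$. Let $R^+$ be the integral closure of $R$ in an algebraic closure of its fraction field. For nonzero proper ideals with $\af\subseteq\sqrt\bfr$, and for $0\neq f\in\sqrt\bfr$, set
\begin{align*}
\pt^\bfr(f)&=\inf\{t\in\Q_{>0}:f^t\in\bfr R^+\},\\
\pt^\bfr(\af)&=\sup\{j\cdot\pt^\bfr(z):j\geq1,\ 0\neq z\in\af^j\}.
\end{align*}
The two definitions agree when $\af=fR$. We write $\ppt$ for $\pt^\mf$. For elements, this is the plus-pure threshold of \cite{CPQ}.

In characteristic $p$ we have $\pt^\bfr=\ft^\bfr$. For elements, this holds because ideals of $R$ are contracted from $R^+$; see also \cite{RV}. For ideals, note that $\ft^\bfr(z)\leq\ft^\bfr(\af)/j$ for $z\in\af^j$, and that $\ft^\bfr(z)>1/Q$ when $z\notin\bfr^{[Q]}$.

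\begin{theorem}\label{thm:general}
Put $d=\ord_\mf(\af)$ and $e=\ord_\mf(\bfr)$. Write $\frac ed=\frac k{qs}$ in lowest terms, with $q$ a power of $p$ and $p\nmid s$.
\begin{enumerate}
\item We have $\pt^\bfr(\af)\geq\frac ed$. Equality holds if and only if $\af=g^sR$ for some $g$ with $\pt^\bfr(g)=\frac kq$.
\item If $R$ has characteristic $p$, then $\ft^\bfr(\af)=\frac ed$ if and only if $\af=g^sR$ for some $g$ with $g^k\in\bfr^{[q]}$.
\item Suppose that $p\nmid d$. Alternatively, suppose that $\ord_\mf(p)\leq p-2$ and that some $f\in\af$ of order $d$ has initial form coprime to that of $p$. Then $\ppt(\af)=\frac1d$ if and only if $\af=y^dR$ for some $y\in\mf\setminus\mf^2$.
\item Let $f$ have order $d$ prime to $p$, and define $N(f)$ as before, with $\mf^{[1]}=\mf$. Then
\[
\frac1d+\frac1{dN(f)}\leq\ppt(f)\leq\frac1d+\frac{n-1}{N(f)}.
\]
\end{enumerate}
\end{theorem}

The proof replaces Frobenius by the Galois action on $R^+$. It relies on two known results.

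First, $R^+$ is flat over $R$ in characteristic $p$ \cite{HH}, and its $p$-adic completion is flat over $R$ in mixed characteristic \cite{Bha}. Completion does not change $R^+/\mf R^+$. So for regular parameters $x_1,\dots,x_{n-1},y$, any $j\geq1$ and any $w\in R^+$,
\begin{equation}\label{eqn:colon}
y^jw\in(x_1,\dots,x_{n-1})R^+\implies w\in\mf R^+.
\end{equation}

Second, we use Ax's lemma \cite[Proposition 1]{Ax}. Let $(K,v)$ be a complete real-valued field of characteristic zero and residue characteristic $p$, and let $\xi$ be algebraic over $K$. If $v(\xi'-\xi)\geq\Delta$ for all conjugates $\xi'$ of $\xi$, then $v(\xi-a)\geq\Delta-\frac p{(p-1)^2}v(p)$ for some $a\in K$. The symmetric function argument in the next proof is also taken from \cite{Ax}.

\begin{lemma}\label{lemma:galois}
Let $f\in\mf$ have order $d$, and suppose that $f^t\in\mf^eR^+$ for some $e\geq1$ and $t\in\Q_{>0}$. Then $\varepsilon=dt-e$ is nonnegative. Let $v$ be a valuation of $R$ of arbitrary rank, with value group $\Gamma$.
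\begin{enumerate}
\item If $\varepsilon v(f)<v(\mf)$, then $\frac edv(f)\in\Gamma\otimes\Z[\frac1p]$.
\item If $\Gamma\subseteq\Z$, $v(p)\leq(p-2)v(\mf)$ and $\varepsilon v(f)<v(\mf)/(p-1)^2$, then $\frac edv(f)\in\Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Extending $\ord_\mf$ to $R^+$ shows that $\varepsilon\geq0$. Extend $v$ to $R^+$ as well. If the residue field of $R$ is finite, we may enlarge it by adjoining to $R$ a root of unity of order prime to $p$. This extension is \'etale, so it changes none of $d$, $\Gamma$ and $\mf R^+$. Thus we may assume that there are regular parameters $x_1,\dots,x_{n-1},y$ and a unit $u$ with $f\equiv uy^d$ modulo $I=(x_1,\dots,x_{n-1})R^+$.

Write $f^t\equiv y^e\beta\pmod I$ with $\beta\in R^+$, and put $f^\varepsilon=(f^t)^d/f^e\in R^+$. Taking $d$th powers gives $y^{de}(u^ef^\varepsilon-\beta^d)\in I$. By \eqref{eqn:colon}, we have $u^ef^\varepsilon-\beta^d\in\mf R^+$. In both parts of the lemma $\varepsilon v(f)<v(\mf)$, so
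\[
dv(\beta)=\varepsilon v(f)<v(\mf).
\]
The element $\xi=f^t/\beta$ therefore has value $\frac edv(f)$.

Let $\sigma$ be an $R$-automorphism of $R^+$. Then $\sigma(f^t)=\zeta f^t$ for a root of unity $\zeta$. So $y^e(\sigma\beta-\zeta\beta)\in I$, and $\sigma\beta-\zeta\beta\in\mf R^+$ by \eqref{eqn:colon}. As $\sigma\xi/\xi=\zeta\beta/\sigma\beta$, we obtain
\begin{equation}\label{eqn:conjugates}
v(\sigma\xi/\xi-1)\geq v(\mf)-v(\beta)>0.
\end{equation}

Let $K$ be the fraction field of $R$, and let the minimal polynomial of $\xi$ over $K$ have degree $Lm$, with $p\nmid m$. Let $a\in K$ be the $L$th elementary symmetric function of its roots, counted with multiplicity. By \eqref{eqn:conjugates}, the residue of $a/\xi^L$ is $\binom{Lm}L$, which is nonzero modulo $p$. So $Lv(\xi)=v(a)\in\Gamma$, proving (1).

Under the hypotheses of (2), we have
\[
v(\mf)-v(\beta)>\frac{p(p-2)}{(p-1)^2}v(\mf)\geq\frac p{(p-1)^2}v(p).
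\]
By \eqref{eqn:conjugates} and Ax's lemma, some $a'$ in the completion of $K$ satisfies $v(\xi-a')>v(\xi)$. Hence $v(\xi)=v(a')\in\Z$.
\end{proof}

\begin{lemma}\label{lemma:difference}
Let $\pi\in R$ be a prime element and let $0\neq z\in R$. There are integer-valued valuations $v_1,v_2$ of $R$ with $\ord_\pi(z)=v_2(z)-v_1(z)$. They may be chosen so that $v_i(w)=\ord_\mf(w)v_i(\mf)$ whenever $w$ and $\pi$ have coprime initial forms.
\end{lemma}
\begin{proof}
If $n=1$, take $v_i=i\cdot\ord_\mf$. Otherwise, let $X$ be the blowup of $\mf$. Let $\eta$ be a generic point of the intersection of the exceptional divisor with the strict transform of $V(\pi)$. Then $\Oc_{X,\eta}$ is an excellent regular local ring of dimension two dominating $R$. For $w$ as in the statement, $w\Oc_{X,\eta}=\mf^{\ord_\mf(w)}\Oc_{X,\eta}$.

Apply embedded resolution of curves \cite[Tag 0BIC]{Stacks} to $z\pi$. We obtain a regular local ring birationally dominating $\Oc_{X,\eta}$, with regular parameters $\pi_1,\pi_2$, such that $\pi_1$ defines the strict transform of $V(\pi)$ and $z$ is a unit multiple of $\pi_1^{\ord_\pi(z)}\pi_2^m$ for some $m$. Let $v_i$ be the monomial valuation with $v_i(\pi_1)=i$ and $v_i(\pi_2)=1$.
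\end{proof}

\begin{remark}\label{rem:baily}
We can now recover Baily's classification from Theorem \ref{thm:main}. Let $R$ be complete of characteristic $p$, and let $\af$ have order $d=qs$ and threshold $\frac1d$. Then $N(\af)=\infty$. Choose $f\in\af$ of order $d$. By Lemma \ref{lemma:contact} (2), we have $v(\af)=v(f)\in s\Z$ for all integer-valued $v$. So $\af\subseteq\overline{fR}=fR$, and $\af=g^sR$ for some $g$ by Lemma \ref{lemma:difference}. As $\fpt(g)=\frac1q$, we have $g\in\mf^{[q]}$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:general}]
(1) Since $\bfr\subseteq\mf^e$, the inequality follows from the first assertion of Lemma \ref{lemma:galois}. We have $\pt^\bfr(g^s)=\pt^\bfr(g)/s$, so it remains to show that equality forces $\af$ to be generated by an $s$th power.

Assume equality, and let $z\in\af^j$ have order $jd$. Then $z^t\in\mf^eR^+$ for every rational $t>\frac e{jd}$. So Lemma \ref{lemma:galois} (1) applies to $z$ and every integer-valued $v$, because $\varepsilon$ can be made arbitrarily small. By Lemma \ref{lemma:difference},
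\begin{equation}\label{eqn:divisible}
\frac{k\cdot\ord_\pi(z)}{jqs}\in\Z[\tfrac1p]\qquad\text{for every prime element $\pi$.}
\end{equation}
Let $f,f_1\in\af$ have order $d$. Take $j$ to be a prime not dividing $pk$, and take $z=f^{j-1}f_1$. Then \eqref{eqn:divisible} shows that $j$ divides $\ord_\pi(f_1)-\ord_\pi(f)$. As $j$ can be arbitrarily large, $f_1R=fR$. The elements of order $d$ generate $\af$, so $\af=fR$. Taking $j=1$ and $z=f$ in \eqref{eqn:divisible} shows that $s\mid\ord_\pi(f)$ for all $\pi$. Hence $\af=g^sR$ for some $g$.

(2) If $\af=g^sR$, then $\ft^\bfr(g)\geq\frac kq$ by (1). By Proposition \ref{prop:basic} (3), equality holds if and only if $g^k\in\bfr^{[q]}$. Now apply (1).

(3) Clearly $\ppt(y^d)=\frac1d$. Conversely, suppose that $\ppt(\af)=\frac1d$. If $p\nmid d$, apply (1). Under the other hypothesis, (1) shows that $\af=fR$. For a prime factor $\pi$ of $f$, the valuations given by Lemma \ref{lemma:difference} for $z=f$ satisfy $v_i(p)\leq(p-2)v_i(\mf)$. By Lemma \ref{lemma:galois} (2), we have $d\mid\ord_\pi(f)$. Since $f$ has order $d$, it is a unit multiple of $\pi^d$, and $\pi$ has order one.

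(4) We may assume that $n\geq2$. Choose regular parameters $x_1,\dots,x_{n-1},y$, and write $f$ as a finite sum of distinct monomials $x^\alpha y^i$ with unit coefficients. For rational $\delta\geq1$, let $v_\delta$ be the monomial valuation with weights $(1,\dots,1,\delta)$. Its graded ring is a polynomial ring in variables $X_1,\dots,X_{n-1},Y$ over $R/\mf$. The element $f$ has contact $d\delta$ with $y^d$ if and only if $v_\delta(f)\geq d\delta$. Equivalently,
\[
d\delta\leq M_y:=\min\left\{\frac{d|\alpha|}{d-i}:x^\alpha y^i\text{ occurs in $f$ and }i<d\right\}\in\frac1{d!}\Z\cup\{\infty\}.
\]
So $N:=N(f)$ is the supremum of the numbers $M_y$.

The plus-pure threshold is at most the log canonical threshold \cite{MS,CPQ}, and $v_\delta$ has log discrepancy $n-1+\delta$. Thus $\ppt(f)\leq\frac{n-1+\delta}{d\delta}$ whenever $d\delta\leq M_y$. This gives the upper bound.

For the lower bound, we may assume that $N<\infty$. Choose $y$ with $M_y=N$ and put $\delta=N/d$. Write $\ini$ for initial forms with respect to $v_\delta$. Suppose that $\ini(f)$ is a scalar multiple of $G^d$. If $\delta=1$, then $G$ is a linear form. If $\delta>1$, then $Y^d$ occurs in $\ini(f)$ because $f$ has order $d$, so $Y$ occurs in $G$. In either case $G$ lifts to a regular parameter $y'$ with $M_{y'}>N$, a contradiction.

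Hence some irreducible factor $\Pi$ of $\ini(f)$ has multiplicity $m$ not divisible by $d$. Consider the valuation $v=(v_\delta,\ord_\Pi\circ\ini)$, with values in $\Q\times\Z$ ordered lexicographically. We have $v(f)=(N,m)$, and $v(\mf)$ has first coordinate $1$. Since $m/d\notin\Z[\frac1p]$, Lemma \ref{lemma:galois} (1) shows that $(dt-1)N\geq1$ whenever $f^t\in\mf R^+$. This is the lower bound.
\end{proof}

Our last example shows that the bound $p-2$ in Theorem \ref{thm:general} (3) is sharp.

\begin{example}
Let $\zeta$ be a primitive $p$th root of unity, $\varpi=1-\zeta$, and $R=\Z_p[\zeta]\llbracket y\rrbracket$. Then $\ord_\mf(p)=p-1$. The element $f=y^p+\varpi^{p+1}$ is squarefree of order $p$, and its initial form is coprime to that of $p$. The element $w=(f^{1/p}-y)/\varpi$ satisfies the monic equation
\[
\prod_{i=0}^{p-1}\left(w+\frac{1-\zeta^i}\varpi\,y\right)=\varpi,
\]
so it lies in $R^+$. Thus $f^{1/p}\in\mf R^+$ and $\ppt(f)=\frac1p$, although $fR$ is not generated by a $p$th power.
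\end{example}

\begin{thebibliography}{99}
\bibitem{Ax} J. Ax, \emph{Zeros of polynomials over local fields---the Galois action}, J. Algebra 15 (1970).
\bibitem{Bai} B. Baily, \emph{Extremal F-thresholds in regular local rings}, arXiv:2601.19885.
\bibitem{Bai2} B. Baily, \emph{Homogeneous ideals with minimal singularity thresholds}, arXiv:2603.08698.
\bibitem{Bai3} B. Baily, \emph{A numerical characterization of monomial valuations via Demailly--Pham's inequality}, arXiv:2612.35295.
\bibitem{BJP} M. Benozzo, V. Jagathese, V. Pandey, P. Ram\'irez-Moreno, K. Schwede and P. Sridhar, \emph{Bounds on the plus-pure thresholds of some hypersurfaces in (ramified) regular rings}, arXiv:2509.07217.
\bibitem{Bha} B. Bhatt, \emph{Cohen--Macaulayness of absolute integral closures}, arXiv:2008.08070.
\bibitem{CPQ} H. Cai, S. Pande, E. Quinlan-Gallego, K. Schwede and K. Tucker, \emph{Plus-pure thresholds of some cusp-like singularities in mixed characteristic}, arXiv:2501.07528.
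\bibitem{DP} J.-P. Demailly and H. H. Pham, \emph{A sharp lower bound for the log canonical threshold}, Acta Math. 212 (2014).
\bibitem{HT} D. J. Hern\'andez and P. Teixeira, \emph{F-threshold functions: syzygy gap fractals and the two-variable homogeneous case}, J. Symbolic Comput. 80 (2017).
\bibitem{Hir} H. Hironaka, \emph{Characteristic polyhedra of singularities}, J. Math. Kyoto Univ. 7 (1967).
\bibitem{HH} M. Hochster and C. Huneke, \emph{Infinite integral extensions and big Cohen--Macaulay algebras}, Ann. of Math. 135 (1992).
\bibitem{HS} C. Huneke and I. Swanson, \emph{Integral Closure of Ideals, Rings, and Modules}, Cambridge University Press, 2006.
\bibitem{KKP} Z. Kadyrsizova, J. Kenkel, J. Page, J. Singh, K. E. Smith, A. Vraciu and E. E. Witt, \emph{Lower bounds on the F-pure threshold and extremal singularities}, Trans. Amer. Math. Soc. Ser. B 9 (2022).
\bibitem{MS} L. Ma and K. Schwede, \emph{Singularities in mixed characteristic via perfectoid big Cohen--Macaulay algebras}, Duke Math. J. 170 (2021).
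\bibitem{Mas} R. C. Mason, \emph{Diophantine Equations over Function Fields}, Cambridge University Press, 1984.
\bibitem{Mon} P. Monsky, \emph{Mason's theorem and syzygy gaps}, J. Algebra 303 (2006).
\bibitem{MTW} M. Musta\c{t}\u{a}, S. Takagi and K.-i. Watanabe, \emph{F-thresholds and Bernstein--Sato polynomials}, European Congress of Mathematics, Eur. Math. Soc., 2005.
\bibitem{Pha} H. H. Pham, \emph{Mixed Monge--Amp\`ere masses of real order and log canonical thresholds}, arXiv:2612.29182.
\bibitem{RV} S. Rodr\'iguez-Villalobos, \emph{BCM-thresholds of hypersurfaces}, arXiv:2404.07438.
\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.
\bibitem{Svo} Y. Svoray, \emph{Bounds on the F-pure threshold of isolated hypersurface singularities}, arXiv:2606.04014.
\bibitem{TW} S. Takagi and K.-i. Watanabe, \emph{On F-pure thresholds}, J. Algebra 282 (2004).
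\end{thebibliography}
\end{document}
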